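\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}

\begin{document}
\title{Minimal Cellular Resolutions of All Edge Ideals and Their Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

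\begin{abstract}
We prove that, over every field, every power of every quadratic monomial ideal has a minimal free resolution supported on a CW-complex. The same holds for the edge ideal of every weighted oriented graph. The key fact is that the Koszul simplicial complexes of these ideals have free fundamental groups. We also characterize the monomial ideals that discrete Morse theory resolves minimally over all fields when redundant generators are allowed. In contrast, no algorithm decides whether a monomial ideal has a minimal cellular resolution, even for cover ideals of graphs with a linear resolution of length at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A free resolution of a monomial ideal $I\subseteq R=\Bbbk[x_1,\ldots,x_n]$ is \emph{cellular} if it is the homogenized chain complex of a cell complex. This idea is due to Bayer, Peeva and Sturmfels \cite{BPS98,BS98}. Batzies and Welker \cite{BW02} extended it to arbitrary CW-complexes and showed how to shrink cellular resolutions by discrete Morse theory. Velasco \cite{Ve08} then found monomial ideals whose minimal resolutions are not supported on any CW-complex. It is thus a basic problem to determine which ideals have a minimal cellular resolution.

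Much of the work on this problem concerns edge ideals, and it has proceeded one family at a time. Minimal cellular resolutions have been constructed for Ferrers graphs \cite{CN09}, cointerval graphs \cite{DE12}, complements of cycles \cite{Bi14} and forests \cite{BM20}, and for powers of edge ideals of paths \cite{EN12}. Chau and Kara \cite{CK24} introduced Barile-Macchia resolutions and proved that they are minimal for weighted oriented forests and for most weighted oriented cycles. They also asked which ideals are minimally resolved by their construction and its generalization. Chau, H\`a and Maithani \cite{CHM24} treated co-chordal graphs, certain unicyclic graphs and, by computer, all graphs on at most eight vertices. Since the Betti numbers of an edge ideal can depend on the field \cite{Ka06}, no construction independent of the field covers all graphs.

In this paper, we settle the existence problem for all graphs and all powers. \emph{Over every field, each power of each quadratic monomial ideal has a minimal cellular resolution, and so does the edge ideal of each weighted oriented graph} (Theorem \ref{thm:main}). Squarefree powers of edge ideals are covered as well. Whenever the Betti numbers of such an ideal do not depend on the field, a single complex works over all fields, and it comes from a homogeneous acyclic matching.

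The proof has two parts. The first applies to any monomial ideal. We build a CW-complex one multidegree at a time, and find that the only obstruction to this process lies in the fundamental groups of the Koszul simplicial complexes $K^{\bb}(I)$ (Theorem \ref{thm:realize}). In particular, every monomial ideal has a cellular resolution whose ranks are minimal outside homological degrees two and three. The same groups give a complete characterization of the ideals that have a Morse resolution minimal over all fields, provided that the Taylor complex may be formed on a redundant list of generators (Theorem \ref{thm:morse}). Algebraic and poset models for arbitrary minimal monomial resolutions appear in \cite{PV11,CT19}. Our way of attaching cells is the classical one behind minimal cell structures and Quillen's plus construction; see \cite[Sections 4.2 and 4.C]{Ha02}.

The second part is graph-theoretic. For a graph $G$, we consider the simplicial complex of those vertex sets whose deletion leaves a matching of size $s$. We prove that its components always have free fundamental groups (Theorem \ref{thm:free}). The difficult case is dimension two. There we first show that the group is a free product of copies of $\ZZ$ and $\ZZ/2$. We then exclude $\ZZ/2$ by moving a hypothetical torsion class along alternating paths until it reaches a cut vertex or an odd cycle, where an integral cocycle detects it.

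The Alexander duals of edge ideals behave in the opposite way. \emph{No algorithm decides whether the cover ideal of a graph has a minimal cellular resolution} (Theorem \ref{thm:undecidable}). Hence there is no effective characterization of cellularity for monomial ideals in general.

Our results concern existence. As in \cite{BW02,CK24,Ve08}, the CW-complexes need not be regular. Unlike the constructions for special families listed above, ours does not give closed formulas for the differentials.

Section \ref{sec:general} contains the background (Subsection \ref{sub:prelim}), the construction of the CW-complexes (Subsection \ref{sub:cells}) and the Morse-theoretic characterization (Subsection \ref{sub:morse}). Edge ideals and their powers are treated in Section \ref{sec:edge}, and cover ideals in Section \ref{sec:cover}. We close with some questions in Section \ref{sec:final}.

\section{Cellular Resolutions and Fundamental Groups}\label{sec:general}

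\subsection{Preliminaries}\label{sub:prelim}

All complexes are finite unless stated otherwise, and $I$ is a nonzero proper monomial ideal. The words \emph{acyclic} and \emph{simply connected} include nonempty and connected. We order $\NN^n$ componentwise and write $\be_F$ for the indicator vector of $F\subseteq[n]$. We resolve $I$ rather than $R/I$, so that $i$-cells lie in homological degree $i$.

\begin{definition}
A \emph{graded CW-complex} is a CW-complex $X$ together with a degree $\deg\sigma\in\NN^n$ for each cell $\sigma$, such that for each $\bb$ the cells of degree at most $\bb$ form a subcomplex $X_{\le\bb}$. We set $X_{<\bb}=\bigcup_{\bc<\bb}X_{\le\bc}$. Let $\mathcal F_X$ be the complex of free $R$-modules with the cells as a basis and
\[
\partial\sigma=\sum_{\sigma'}[\sigma:\sigma']\,\bx^{\deg\sigma-\deg\sigma'}\sigma' .
\]
We say that $X$ \emph{supports a resolution} of $I$ if $\mathcal F_X$, augmented by sending each vertex $v$ to $\bx^{\deg v}$, resolves $I$. Such a resolution is called \emph{cellular}.
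\end{definition}

The degree $\bb$ part of $\mathcal F_X$ is the cellular chain complex of $X_{\le\bb}$. Hence $X$ supports a resolution of $I$ if and only if $X_{\le\bb}$ is $\Bbbk$-acyclic for $\bx^{\bb}\in I$ and empty otherwise \cite{BS98,BW02}. This resolution is minimal if and only if $X$ has exactly $\beta_{i,\bb}(I)$ cells of dimension $i$ and degree $\bb$, for all $i$ and $\bb$.

The \emph{Koszul simplicial complex} of $I$ in degree $\bb$ is
\[
K^{\bb}=K^{\bb}(I)=\{F\subseteq\supp\bb : \bx^{\bb-\be_F}\in I\}.
\]
By \cite[Theorem 1.34]{MS05},
\begin{equation}\label{eq:hochster}
\beta_{i,\bb}(I)=\dim_{\Bbbk}\widetilde H_{i-1}(K^{\bb};\Bbbk).
\end{equation}
Let $\bx^{\ba}$ be the least common multiple of the minimal generators of $I$, and set
\[
\mathcal B=\{\bb\le\ba:\bx^{\bb}\in I\}.
\]
For $\bb\notin\mathcal B$, the complex $K^{\bb}$ is a cone or has no faces.

Given a set of faces of a simplicial complex, draw an arrow from each face to each of its faces of codimension one in the set. A matching in this directed graph is \emph{acyclic} if reversing its arrows creates no directed cycle. Unmatched faces are called \emph{critical}.

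A \emph{generating list} for $I$ is a finite list $L$ of monomials that generates $I$. Its entries may be redundant, as in \cite{BC26}, and may be repeated. The \emph{Taylor complex} $T_L$ is the simplex with one vertex for each entry, graded by least common multiples. A matching on the nonempty faces of $T_L$ is \emph{homogeneous} if matched faces have the same degree.

\begin{theorem}[{\cite[Proposition 1.2 and Theorem 1.3]{BW02}}]\label{thm:BW}
For each homogeneous acyclic matching on $T_L$ there is a graded CW-complex $X$ whose cells correspond to the critical faces, with the same dimensions and degrees, such that $X_{\le\bb}\simeq(T_L)_{\le\bb}$ for all $\bb$. In particular, $X$ supports a resolution of $I$, called the \emph{Morse resolution} of the matching.
\end{theorem}

For a complex $Y$, let $\pi(Y)$ be the free product of the fundamental groups of its components. We need the following form of the nerve theorem (compare \cite{Bj03}).

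\begin{lemma}\label{lem:nerve}
Let $\Lambda$ be $\ZZ$ or a field, $X$ a graded CW-complex, and $\bx^{\bb}\in I$. Assume that, for each $\bc<\bb$, the complex $X_{\le\bc}$ is $\Lambda$-acyclic if $\bx^{\bc}\in I$ and empty otherwise. Then some map $f\colon X_{<\bb}\to K^{\bb}$ induces an isomorphism on homology with coefficients in $\Lambda$. If all these nonempty $X_{\le\bc}$ are simply connected, then $\pi(X_{<\bb})\cong\pi(K^{\bb})$.
\end{lemma}

\begin{proof}
The subcomplexes $Y_i=X_{\le\bb-\be_i}$, for $i\in\supp\bb$, cover $X_{<\bb}$. For $F\neq\emptyset$, the intersection $Y_F=\bigcap_{i\in F}Y_i$ equals $X_{\le\bb-\be_F}$. It is $\Lambda$-acyclic if $F\in K^{\bb}$ and empty otherwise. Cover $K^{\bb}$ by the closed stars $B_i$ of its vertices in the barycentric subdivision. Then $B_F=\bigcap_{i\in F}B_i$ is a cone if $F\in K^{\bb}$ and empty otherwise. Since cones are contractible, we can define $f$ cell by cell so that $f(Y_F)\subseteq B_F$ for all $F$. The Mayer-Vietoris sequence and the five lemma show that $f$ is a homology isomorphism.

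Under the last hypothesis, a covering space of $X_{<\bb}$ is trivial over each $Y_i$. It is therefore described by a set of sheets for each nonempty $Y_i$ and a bijection for each nonempty, hence connected, $Y_i\cap Y_j$. These bijections are subject to the cocycle condition for each nonempty triple intersection. The same data describe the covering spaces of $K^{\bb}$. Thus pullback along $f$ is an equivalence between the categories of covering spaces, and $f$ induces an equivalence of fundamental groupoids.
\end{proof}

\subsection{Attaching Cells One Degree at a Time}\label{sub:cells}

\begin{definition}
The \emph{weight} $w(\pi)$ of a group $\pi$ is the least number of elements that generate $\pi$ as a normal subgroup. The \emph{defect} of $I$ in degree $\bb$ is
\[
\delta_{\bb}=w(\pi(K^{\bb}))-\beta_{2,\bb}(I).
\]
\end{definition}

By \eqref{eq:hochster} we have $\delta_{\bb}\ge0$. If $\pi(K^{\bb})$ is free, then $\delta_{\bb}=0$ over every field.

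\begin{lemma}\label{lem:kill}
Let $Y$ be a nonempty CW-complex. Let $\Lambda$ be a field, or let $\Lambda=\ZZ$ and assume that $H_*(Y;\ZZ)$ is free. Set $h_i=\rank\widetilde H_i(Y;\Lambda)$ and $\delta=w(\pi(Y))-h_1$. Then $Y$ can be made simply connected and $\Lambda$-acyclic by attaching $h_{i-1}$ cells of each dimension $i\neq2,3$ and $h_{i-1}+\delta$ cells of each dimension $i=2,3$.
\end{lemma}

\begin{proof}
Join the components of $Y$ by $h_0$ edges. The resulting complex $Y_1$ has fundamental group $\pi(Y)$ and the same homology as $Y$ in positive degrees. Attach $w=h_1+\delta$ two-cells along normal generators to obtain a simply connected complex $Y_2$. The exact sequence
\[
0\to H_2(Y_1;\Lambda)\to H_2(Y_2;\Lambda)\to\Lambda^{w}\to H_1(Y_1;\Lambda)\to0
\]
shows that $H_2(Y_2;\Lambda)$ is free of rank $h_2+\delta$. The higher homology is unchanged.

Suppose that $j\ge2$ and that $Y_j$ is simply connected with $\widetilde H_i(Y_j;\Lambda)=0$ for $i<j$. We claim that $H_j(Y_j;\Lambda)$ has a basis represented by maps $S^j\to Y_j$. For $\Lambda=\ZZ$, this is the Hurewicz theorem. For a field, let $\mathcal C$ be the class of finite abelian groups whose order is invertible in $\Lambda$. The groups $\widetilde H_i(Y_j;\ZZ)$ with $i<j$ lie in $\mathcal C$. By the Hurewicz theorem modulo $\mathcal C$ \cite{Se53}, so does the cokernel of $\pi_j(Y_j)\to H_j(Y_j;\ZZ)$. Moreover, $H_j(Y_j;\Lambda)=H_j(Y_j;\ZZ)\otimes\Lambda$ by the universal coefficient theorem. The claim follows.

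Attach $(j+1)$-cells along cellular representatives of such a basis to obtain $Y_{j+1}$. This kills $H_j(-;\Lambda)$ and changes neither the other homology groups over $\Lambda$ nor the fundamental group. The process stops because $h_j=0$ for large $j$.
\end{proof}

\begin{theorem}\label{thm:realize}
Let $I$ be a monomial ideal over a field $\Bbbk$.
\begin{enumerate}
\item[(a)] Some graded CW-complex $X$, with every nonempty $X_{\le\bb}$ simply connected, supports a resolution of $I$ and has the following number of $i$-cells of degree $\bb$:
\[
\beta_{i,\bb}(I)\ \text{ if } i\neq2,3,\qquad\qquad \beta_{i,\bb}(I)+\delta_{\bb}\ \text{ if } i=2,3 .
\]
\item[(b)] The minimal resolution of $I$ is supported on a graded CW-complex $X$ with every nonempty $X_{\le\bb}$ simply connected if and only if $\delta_{\bb}=0$ for all $\bb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Run through $\mathcal B$ in a total order refining $\le$. At step $\bb$, the complex $X_{<\bb}$ has already been built. If it is empty, then $\bx^{\bb}$ is a minimal generator, and we add one vertex of degree $\bb$. Otherwise, apply Lemma \ref{lem:kill} to $X_{<\bb}$ and give the new cells degree $\bb$. Their numbers are as stated, by Lemma \ref{lem:nerve} and \eqref{eq:hochster}. The complex $X_{\le\bb}$ is now simply connected and $\Bbbk$-acyclic, and later steps do not change it.

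For an arbitrary $\bb$, let $\bb'$ be the componentwise minimum of $\bb$ and $\ba$. Then $X_{\le\bb}=X_{\le\bb'}$, and $\bx^{\bb}\in I$ if and only if $\bb'\in\mathcal B$. Hence $X$ supports a resolution of $I$.

(b) Sufficiency follows from (a). Conversely, let $X$ be as stated and suppose $X_{<\bb}\neq\emptyset$. By Lemma \ref{lem:nerve}, $X_{<\bb}$ has $\beta_{1,\bb}(I)+1$ components. There are no vertices of degree $\bb$, so the $\beta_{1,\bb}(I)$ edges of degree $\bb$ join these components along a tree. The result has fundamental group $\pi(K^{\bb})$, and this group is killed by the $\beta_{2,\bb}(I)$ two-cells of degree $\bb$. Thus $\delta_{\bb}=0$.
\end{proof}

\begin{remark}\label{rem:pd2}
If $\pd I\le2$, then $I$ has a minimal cellular resolution regardless of its defects. Indeed, run the same induction, asking only that each $X_{\le\bb}$ be $\Bbbk$-acyclic. The homology of $X_{<\bb}$ vanishes above degree one. So it suffices to join the components and to attach two-cells along loops forming a basis of $H_1(X_{<\bb};\Bbbk)$.
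\end{remark}

\begin{example}\label{ex:rp2}
Let $I$ be generated by the ten cubics complementary to the triangles of the six-vertex real projective plane. Then $K^{(1,\ldots,1)}$ is this projective plane, whose fundamental group is $\ZZ/2$. The other $K^{\bb}$ with $\bb\in\mathcal B$ have dimension at most one. In characteristic two all defects vanish. In other characteristics $\delta_{(1,\ldots,1)}=1$, but Remark \ref{rem:pd2} applies. So $I$ has a minimal cellular resolution over each field, on a complex that depends on the field.
\end{example}

\subsection{Minimal Morse Resolutions}\label{sub:morse}

For simplicial complexes $Y\subseteq Y'$, write $Y\nearrow Y'$ if the set of faces $Y'\setminus Y$ has an acyclic matching with no critical faces. Equivalently, $Y'$ collapses onto $Y$. We use two elementary facts. First, if $Y\subseteq Y'\subseteq Y''$, then the union of acyclic matchings on $Y'\setminus Y$ and $Y''\setminus Y'$ is acyclic, since no arrow leaves $Y'$. Second, if a set of faces is closed under adding and removing a fixed vertex, then \emph{toggling} that vertex is an acyclic matching on it.

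Let $f\colon\Sigma\to Y$ be a simplicial map between complexes with disjoint vertex sets. Its \emph{cylinder} $C_f$ consists of $Y$ and all subsets of the sets $\sigma\cup f(\sigma)$ with $\sigma\in\Sigma$. The inclusion $\Sigma\subseteq C_f$ is homotopic to $f$.

We have $Y\nearrow C_f$. To see this, order the vertices of $\Sigma$. A face outside $Y$ has a nonempty part $\tau$ in $\Sigma$, and we match it by toggling $f(\min\tau)$. No arrow enlarges $\tau$, so $\tau$ would be constant on a directed cycle, and hence there is none. If $f$ is an isomorphism, then also $\Sigma\nearrow C_f$ by symmetry.

\begin{lemma}\label{lem:simplex}
If $Y$ is a contractible simplicial complex, then $Y\nearrow S$ for some simplex $S$, possibly with additional vertices.
\end{lemma}

\begin{proof}
Call $Y$ \emph{good} if there is a complex $W$ with $Y\nearrow W$ and $p\nearrow W$ for some vertex $p$. Suppose $Y_1\nearrow Y_2$. If $Y_2$ is good, then so is $Y_1$. Conversely, suppose $Y_1$ is good. On new vertices, take a copy $Y_1^*$ of $Y_1$ and a complex $W^*$ with $Y_1^*\nearrow W^*$ and $p\nearrow W^*$. Let $C$ be the cylinder of the isomorphism $Y_1^*\to Y_1$, and set $W=Y_2\cup C\cup W^*$. Then
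\[
Y_2\nearrow Y_2\cup C\nearrow W\qquad\text{and}\qquad p\nearrow W^*\nearrow C\cup W^*\nearrow W,
\]
so $Y_2$ is good. By a theorem of Whitehead \cite{Wh39}, a contractible simplicial complex can be transformed into a point by finitely many simplicial collapses and expansions. Hence $Y$ is good.

Choose $W$ and $p$ accordingly, and let $v$ be a new vertex. Add $v$ to all faces in the matching on $W\setminus p$, and match $\{v\}$ with $\{v,p\}$. This shows $W\nearrow v*W$. Finally, toggling $v$ shows $v*W\nearrow S$, where $S$ is the simplex on the vertices of $v*W$.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $Y$ be a simplicial complex with at least one vertex. Assume that $H_*(Y;\ZZ)$ is free and $w(\pi(Y))=\rank H_1(Y;\ZZ)$. Then there are a simplex $S\supseteq Y$ and an acyclic matching on $S\setminus Y$ with exactly $\rank\widetilde H_{i-1}(Y;\ZZ)$ critical faces of dimension $i$, for each $i$.
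\end{lemma}

\begin{proof}
Any map $S^j\to Y$ is homotopic to a simplicial map $f\colon\Sigma\to Y$, where $\Sigma$ is an iterated barycentric subdivision of the boundary of a simplex. For a new vertex $c$, the complex $C_f\cup(c*\Sigma)$ is obtained from $C_f\simeq Y$ by attaching a $(j+1)$-cell in the given homotopy class.

The sphere $\Sigma$ is shellable. So its faces, including the empty one, have an acyclic matching whose only critical face is a facet \cite{Ch00}. Add $c$ to these faces and combine with $Y\nearrow C_f$. We obtain an acyclic matching on the new faces with exactly one critical face, of dimension $j+1$.

Carry out each attachment in Lemma \ref{lem:kill}, with $\Lambda=\ZZ$ and $\delta=0$, in this way. The result is a simply connected and $\ZZ$-acyclic, hence contractible, complex $Y'\supseteq Y$, together with an acyclic matching on $Y'\setminus Y$ having the required critical faces. Now apply Lemma \ref{lem:simplex} to $Y'$.
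\end{proof}

\begin{theorem}\label{thm:morse}
The following are equivalent for a monomial ideal $I$.
\begin{enumerate}
\item[(a)] For some generating list $L$, the Taylor complex $T_L$ has a homogeneous acyclic matching whose Morse resolution is minimal over every field.
\item[(b)] Some graded CW-complex $X$, with every nonempty $X_{\le\bb}$ contractible, supports the minimal resolution of $I$ over every field.
\item[(c)] The Betti numbers of $I$ do not depend on the field, and $\delta_{\bb}=0$ for all $\bb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:BW} gives (a)$\Rightarrow$(b), and Theorem \ref{thm:realize}(b) gives (b)$\Rightarrow$(c). Assume (c). By \eqref{eq:hochster} and the universal coefficient theorem, each $K^{\bb}$ has free integral homology.

We build $L$ by running through $\mathcal B$ in a total order refining $\le$, appending only copies of $\bx^{\bb}$ at step $\bb$. If $\bx^{\bb}$ is a minimal generator, append one copy and leave it critical. Otherwise, the complex $Y=(T_L)_{<\bb}$ is already determined, and it satisfies the hypotheses of Lemma \ref{lem:perfect} by Lemma \ref{lem:nerve}. Take $S\supseteq Y$ from Lemma \ref{lem:perfect}, and append one copy of $\bx^{\bb}$ for each vertex of $S$ outside $Y$.

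The faces of degree $\bb$ in the final complex $T_L$ are exactly those of $S\setminus Y$. They carry an acyclic matching with $\beta_{i,\bb}(I)$ critical faces of dimension $i$. The union of these matchings is acyclic, because degrees weakly decrease along arrows. Its Morse resolution has the ranks of the minimal one, so it is minimal.
\end{proof}

\section{Minimal Free Resolutions of Edge Ideals and Their Powers}\label{sec:edge}

In this section, $G$ is a simple graph with vertex set $V$ that has a matching of size $s\ge1$. The word \emph{matching} now refers to a set of disjoint edges of $G$.

\subsection{Removable Sets}

\begin{definition}
A set $F\subseteq V$ is \emph{removable} if $G-F$ has a perfect matching. Set $r=|V|-2s$ and
\[
\Delta=\Delta_s(G)=\{F\subseteq V: G-F\text{ has a matching of size } s\}.
\]
The facets of $\Delta$ are the removable sets of size $r$.
\end{definition}

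\begin{example}
If $G$ is a $5$-cycle, then $\Delta_1(G)$ is the five-vertex M\"obius band. If $G$ consists of three disjoint edges, then $\Delta_1(G)$ is a ring of three tetrahedra. In both cases the fundamental group is $\ZZ$.
\end{example}

Our goal is to show that $\pi(\Delta)$ is free. This is clear for $r\le2$, when $\dim\Delta\le1$. For larger $r$ we use the standard alternating path argument, which also underlies the matching delta-matroids of Bouchet \cite{Bo89}. We write $\oplus$ for symmetric difference.

\begin{lemma}\label{lem:pair}
If $F$ and $F'$ are removable, then $F\oplus F'$ can be partitioned into pairs so that $F\oplus U$ and $F'\oplus U$ are removable for every union $U$ of pairs.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be perfect matchings of $G-F$ and $G-F'$. Then $M\oplus M'$ is a disjoint union of alternating cycles and paths, and the ends of the paths are the elements of $F\oplus F'$. Pair the two ends of each path. Switching $M$ or $M'$ along any set of these paths gives the required matchings.
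\end{proof}

\begin{proposition}\label{prop:sc}
The complex $\Delta$ is simply connected in each of the following cases:
\begin{enumerate}
\item[(a)] $r\ge5$;
\item[(b)] $r=4$ and $G$ has no perfect matching;
\item[(c)] $r=3$ and no single vertex is removable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be a removable set of least size, and order $V$ so that the elements of $B$ come first. Say that a facet $F'$ \emph{precedes} a facet $F$ if $\min(F\oplus F')\in F'$. This is a total order. For a facet $F$ other than the first, let $\Gamma_F$ be the complex generated by the sets $F\cap F'$ with $F'$ preceding $F$. By van Kampen's theorem, it suffices to show that each $\Gamma_F$ has a vertex and is connected.

Let $F'$ precede $F$. Apply Lemma \ref{lem:pair}, and let $\{x,y\}$ be the pair containing $x=\min(F\oplus F')$. If $y\in F$, set $F''=F\oplus\{x,y\}$. Otherwise $\{x,y\}\subseteq F'$. Since $|F|=|F'|$, some pair $\{u,v\}$ then lies in $F$, and we set $F''=F\oplus\{x,y,u,v\}$. In both cases $F''$ is a facet preceding $F$, and $F\cap F'\subseteq F\cap F''$. So every facet of $\Gamma_F$ has at least $r-2$ elements.

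(a) Any two subsets of $F$ with at least $r-2$ elements meet.

(b) Here $B\neq\emptyset$. If $B\subseteq F$, then every facet preceding $F$ contains $B$, so $\Gamma_F$ is a cone. Otherwise, apply Lemma \ref{lem:pair} to $F$ and $B$, and take a pair $\{x,y\}$ with $x\in B\setminus F$. By the minimality of $B$, we have $y\in F\setminus B$. Then $F\oplus\{x,y\}$ precedes $F$, so $\Gamma_F$ has a face with three elements. This face meets every facet of $\Gamma_F$.

(c) No pair $\{u,v\}$ lies in $F$, since $F\setminus\{u,v\}$ would be a removable vertex. Hence the facets of $\Gamma_F$ have two elements, and any two of them meet.
\end{proof}

\begin{proposition}\label{prop:four}
If $r=4$ and $G$ has a perfect matching, then $\pi(\Delta)$ is free.
\end{proposition}

\begin{proof}
Let $H$ be the graph on $V$ whose edges are the removable pairs. It contains every perfect matching of $G$, so it has no isolated vertices. If $\{u,v\}$ is an edge of $H$, then $G-\{u,v\}$ has a matching of size $s+1$. Hence $\{t,u,v\}\in\Delta$ for every $t\in V$. In particular, any two vertices span an edge of $\Delta$.

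Choose one vertex in each component of $H$, and let $\Gamma\subseteq\Delta$ be the complete graph on the chosen vertices. By Lemma \ref{lem:pair} with $F'=\emptyset$, each facet of $\Delta$ is a union of two edges of $H$. So sending each vertex to the chosen vertex of its component is a simplicial retraction $\Delta\to\Gamma$. Thus $\pi_1(\Gamma)\to\pi_1(\Delta)$ is injective.

For an edge $\{u,v\}$ of $H$, the edge paths $t,u,t'$ and $t,v,t'$ are homotopic in $\Delta$. Repeating this move deforms every loop based in $\Gamma$ into $\Gamma$. Hence $\pi_1(\Delta)\cong\pi_1(\Gamma)$, which is free.
\end{proof}

\subsection{The Two-Dimensional Case}

Throughout this subsection, assume that $r=3$ and that the set $D$ of removable vertices is nonempty. The triangles of $\Delta$ are the removable triples. For $d\in D$, the graph $G-d$ has a matching of size $s+1$, so $\{d,x\}\in\Delta$ for all $x\in V$. In particular, $\Delta$ is connected.

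For $a,b\in D$ and $x\in V$, let
\[
h(a,b,x)\in H_1(\Delta;\ZZ)
\]
be the class of the closed edge path $a,b,x,a$. It vanishes if $\{a,b,x\}\in\Delta$. If also $x\in D$, then permuting the arguments multiplies it by the sign of the permutation.

\begin{lemma}\label{lem:cyclic}
If $\pi_1(\Delta)$ is not free, then some class $h(a,b,x)$ has order two.
\end{lemma}

\begin{proof}
Fix $d\in D$. The closed star of $d$ is contractible and contains all vertices. So $\pi_1(\Delta)$ has a presentation with a generator for each edge outside this star and a relator for each triangle $T$ not containing $d$.

By Lemma \ref{lem:pair} applied to $T$ and $\{d\}$, we can write $T=\{a,b,c\}$ with $a\in D$ and $\{d,b,c\}$ removable. Thus the edge $\{b,c\}$ lies in the star. Each relator is therefore empty, kills a generator, or identifies a generator with another generator or its inverse. It follows that $\pi_1(\Delta)$ is a free product of cyclic groups of order $1$, $2$ or $\infty$, each generated by an edge.

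If the group is not free, then some edge outside the star has order two in $H_1(\Delta;\ZZ)$. Since $\Delta$ is pure, this edge lies in a triangle $T$ as above, and it is not $\{b,c\}$. So it has the form $\{a,x\}$ with $a\in D$, and its class is $\pm h(d,a,x)$.
\end{proof}

\begin{definition}
A path $P=p_0p_1\cdots p_{2m}$ in $G$, with $m\ge1$, is \emph{conformal} if its vertex set is removable. We call $p_i$ an \emph{even} or an \emph{odd} vertex of $P$ according to the parity of $i$.
\end{definition}

The even vertices of a conformal path lie in $D$, and the subpath between two even vertices is again conformal. Any two distinct vertices $a,b\in D$ are the ends of a conformal path, namely the path in the symmetric difference of perfect matchings of $G-a$ and $G-b$.

\begin{lemma}\label{lem:path}
Let $P$ be a conformal path with ends $a$ and $b$. The function $x\mapsto h(a,b,x)$
\begin{enumerate}
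\item[(a)] vanishes at the odd vertices of $P$,
\item[(b)] is constant on each component of $G-P$, and
\item[(c)] vanishes on each component of $G-P$ that is adjacent to an odd vertex of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a perfect matching $M$ of $G-P$, and write $x'$ for the partner of $x$ in $M$.

(a) If $p_i$ is odd, then $P-\{a,p_i,b\}$ has a perfect matching. So $\{a,p_i,b\}$ is removable.

(b) Let $x,y\notin P$ be distinct, and suppose $G-P-\{x,y\}$ has a perfect matching. Then $\{a,x,y\}$ and $\{b,x,y\}$ are triangles of $\Delta$, and hence $h(a,b,x)=h(a,b,y)$. This applies to each pair $x,x'$. It also applies to $x',y'$ whenever $xy$ is an edge of $G-P$ outside $M$. So the function takes equal values at the two ends of every edge of $G-P$.

(c) Let $x\notin P$ be adjacent to an odd vertex $p_i$. Matching $x$ with $p_i$ shows that $\{a,b,x'\}$ is removable. Now use (b).
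\end{proof}

The next three lemmas identify classes of infinite order.

\begin{lemma}\label{lem:cut}
Let $a,b\in D$ be distinct. Then $h(a,b,x)$ has infinite order in each of these cases:
\begin{enumerate}
\item[(a)] $x$ lies in a component $U$ of $G$ that has even size and contains neither $a$ nor $b$;
\item[(b)] there are $v\in D$ and distinct components $U,U'$ of $G-v$ such that each of the sets $U$, $U'$ and $V\setminus(U\cup U')$ contains one of $a,b,x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), set $U'=\{a\}$. We claim that no removable triple $T$ meets all of $U$, $U'$ and $V\setminus(U\cup U')$. In case (a), $U\setminus T$ would have odd size and no neighbors outside $U$. In case (b), $U$ and $U'$ have even size since $v\in D$. So $U\setminus T$ and $U'\setminus T$ would both have odd size, and each would need a vertex matched to $v$.

Give the value $1$ to every edge of $\Delta$ oriented from $U$ to $U'$, the value $-1$ to its reverse, and $0$ to all other edges. By the claim, this is an integral cocycle. Its value on $h(a,b,x)$ is $\pm1$.
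\end{proof}

\begin{definition}
A cycle $Z=z_0z_1\cdots z_{\ell-1}$ in $G$, with $\ell\ge4$ and indices modulo $\ell$, is \emph{admissible} if $G-\{z_0,z_1,z_2\}$ has a perfect matching that contains no chord of $Z$. Its \emph{class} is $h(z_0,z_2,z_3)$.
\end{definition}

\begin{lemma}\label{lem:roll}
Let $Z$ be an admissible cycle with class $\tau\neq0$. Then
\begin{enumerate}
\item[(a)] $\ell$ is odd and $G-Z$ has a perfect matching;
\item[(b)] $h(z_i,z_{i+2},z_{i+3})=\tau$ for all $i$;
\item[(c)] $Z$ has no chord, and no component of $G-Z$ is adjacent to two nonconsecutive vertices of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a matching as in the definition, and let $y$ be the partner of $z_3$. Replacing $z_3y$ by $z_0z_1$ gives a perfect matching $M'$ of $G-\{z_2,z_3,y\}$. So the path $z_2z_3y$ is conformal. By Lemma \ref{lem:path}(b),
\[
\tau=h(z_0,z_2,y)=h(z_2,y,z_0).
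\]
Suppose $y\notin Z$. Then $z_4,\ldots,z_\ell=z_0$ lie in one component of $G-\{z_2,z_3,y\}$, and this component is adjacent to the odd vertex $z_3$. So $\tau=0$ by Lemma \ref{lem:path}(c), a contradiction.

Hence $y\in Z$. Since $z_3y$ is not a chord, we have $y=z_4$ and $\ell\ge5$. Lemma \ref{lem:path}(b) now gives $\tau=h(z_2,z_4,z_0)=h(z_2,z_4,z_5)$. Thus $Z$, with its indices shifted by two and with the matching $M'$, is again admissible of class $\tau$.

Repeat this step. On the first trip around $Z$, we find that $M$ matches $z_j$ with $z_{j+1}$ for each odd $j$ with $3\le j\le\ell-1$. Since $M$ does not cover $z_0$, the length $\ell$ is odd, and $M$ restricts to a perfect matching of $G-Z$. This proves (a). Continuing, we obtain (b) for all even $i\ge0$, and these exhaust the residues modulo $\ell$.

If (c) fails, then for some $i$ the vertex $z_{i+1}$ is adjacent to the component of $G-\{z_i,z_{i+1},z_{i+2}\}$ that contains the rest of $Z$. Then $\tau=0$ by (b) and Lemma \ref{lem:path}(c), a contradiction.
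\end{proof}

\begin{lemma}\label{lem:cycle}
The class of an admissible cycle is zero or has infinite order.
\end{lemma}

\begin{proof}
Let $Z$ be admissible with class $\tau\neq0$. By Lemma \ref{lem:roll}, $\ell\ge5$ is odd and $G-Z$ has a perfect matching $N$.

We first show that each component $Q$ of $G-Z$ has at most one neighbor on $Z$. Otherwise it has two consecutive neighbors by Lemma \ref{lem:roll}(c). By Lemma \ref{lem:roll}(b), we may rotate the indices so that they are $z_2$ and $z_3$. Let $q_1\cdots q_k$ be a shortest path in $Q$ from a neighbor of $z_2$ to a neighbor of $z_3$. This path is induced. Therefore the matching $N\cup\{z_3z_4,\ldots,z_{\ell-2}z_{\ell-1}\}$ shows that the cycle
\[
Z'=z_0z_1z_2\,q_1\cdots q_k\,z_3\cdots z_{\ell-1}
\]
is admissible. Its class is $h(z_0,z_2,q_1)=\tau$ by Lemma \ref{lem:path}(b). But $z_2z_3$ is a chord of $Z'$, contradicting Lemma \ref{lem:roll}(c).

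Define $\rho\colon V\to V(Z)$ to be the identity on $Z$ and to send each component of $G-Z$ to its neighbor on $Z$, or to $z_0$ if it has none. Each fiber of $\rho$ has odd size, and the only edges of $G$ between different fibers are the edges of $Z$.

Let $T$ be a removable triple that meets three different fibers, and consider a perfect matching of $G-T$. At most one of its edges leaves any given fiber. By parity, one does so exactly when the fiber misses $T$. Hence $Z-\rho(T)$ has a perfect matching, and $\rho(T)$ cuts $Z$ into three arcs of odd length.

Since $\ell$ is odd, there is a unique antisymmetric function $\varphi$ on $V(Z)\times V(Z)$ with
\[
\varphi(z_i,z_{i+t})=3t-\ell\qquad\text{for odd } t \text{ with } 0<t<\ell .
\]
Give each oriented edge $(x,y)$ of $\Delta$ the value $\varphi(\rho(x),\rho(y))$. The sum around a triangle with two vertices in one fiber is zero by antisymmetry. The sum around any other triangle is $\pm(3\ell-3\ell)=0$. So we have an integral cocycle. Its value on $\tau=h(z_0,z_2,z_3)$ is
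\[
(6-2\ell)+(3-\ell)+(\ell-9)=-2\ell\neq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three}
If $r=3$ and $D\neq\emptyset$, then $\pi_1(\Delta)$ is free.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:cyclic}, there are a conformal path $P=p_0\cdots p_{2m}$, with ends $a=p_0$ and $b=p_{2m}$, and a vertex $x$ such that $\tau=h(a,b,x)$ has order two. Choose these data with $m$ minimal.

The vertex $x$ is not an end of $P$, and it is not an odd vertex by Lemma \ref{lem:path}(a). Nor is it an interior even vertex, since then $h(a,x,b)=-\tau$ would contradict minimality. So $x$ lies in a component $Q$ of $G-P$. By Lemma \ref{lem:cut}(a), $Q$ has a neighbor on $P$. By Lemma \ref{lem:path}(c), all such neighbors are even.

Fix a perfect matching $M$ of $G-P$. Let $p_{2i}$ be adjacent to $u\in Q$, and let $u'$ be the partner of $u$. Then $h(a,b,u')=\tau$, and both
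\[
p_0p_1\cdots p_{2i}\,u\,u'\qquad\text{and}\qquad p_{2m}p_{2m-1}\cdots p_{2i}\,u\,u'
\]
are conformal. The classes $h(a,u',b)$ and $h(b,u',a)$ have order two, so minimality gives $i+1\ge m$ and $m-i+1\ge m$. Hence either $m=1$, or $m=2$ and $i=1$. This leaves three cases.

\begin{enumerate}
\item Suppose $m=2$. Then $v=p_2$ is the only neighbor of $Q$, so $Q$ is a component of $G-v$. By Lemma \ref{lem:cut}(b), the vertices $a$ and $b$ lie in the same component of $G-v$. That component is not $Q$, so it is also a component of $G-\{v,u,u'\}$. The path $vuu'$ is conformal, and hence $h(v,u',a)=h(v,u',b)$. Therefore
\[
\tau=h(a,b,u')=h(v,a,b)+h(v,b,u')+h(v,u',a)=h(v,a,b).
\]
The conformal path $p_2p_1p_0$ now contradicts minimality.

\item Suppose $m=1$ and $Q$ has only one neighbor on $P$, say $a$. Then $Q$ is a component of $G-a$, and $b$ lies in a different one. By Lemma \ref{lem:cut}(b) with $v=a$, the class $\tau$ has infinite order, a contradiction.

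\item Suppose $m=1$ and $Q$ is adjacent to both $a$ and $b$. Take a shortest path in $Q$ from a neighbor of $b$ to a neighbor of $a$. It is induced, so together with $P$ it forms a cycle that has no chord in $M$. This cycle is admissible of class $\tau$, contradicting Lemma \ref{lem:cycle}.\qedhere
\end{enumerate}
\end{proof}

Propositions \ref{prop:sc}, \ref{prop:four} and \ref{prop:three} cover all cases with $r\ge3$. We have proved the following.

\begin{theorem}\label{thm:free}
For every graph $G$ with a matching of size $s$, the group $\pi(\Delta_s(G))$ is free.
\end{theorem}

\subsection{The Resolutions}

The \emph{squarefree power} $I(G)^{[s]}$ is generated by the products of $s$ disjoint edges of $G$. The edge ideal of a weighted oriented graph with weight function $\mathbf w$ is generated by the monomials $xy^{\mathbf w(y)}$, where $(x,y)$ runs over the directed edges. We can now prove our main result.

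\begin{theorem}\label{thm:main}
Let $I$ be one of the following:
\begin{enumerate}
\item[(i)] a power $J^s$, with $s\ge1$, of an ideal $J$ generated by quadratic monomials;
\item[(ii)] a nonzero squarefree power $I(G)^{[s]}$;
\item[(iii)] a monomial ideal whose minimal generators each involve at most two variables, such as the edge ideal of a weighted oriented graph.
\end{enumerate}
Then, over every field, the minimal free resolution of $I$ is supported on a CW-complex.

Moreover, $I$ has a Morse resolution, on some generating list, that is minimal over every field if and only if the Betti numbers of $I$ do not depend on the field.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:realize} and \ref{thm:morse}, it suffices to show that $\pi(K^{\bb}(I))$ is free for each $\bb\in\mathcal B$.

(i) Let $\bx^{\bb}\in J^s$. Let $G^{\bb}$ be the graph with vertices $(i,t)$ for $1\le t\le b_i$, in which distinct vertices $(i,t)$ and $(j,t')$ are adjacent when $x_ix_j\in J$. Here $i=j$ is allowed. For a set $W$ of vertices, the monomial $\prod_{(i,t)\in W}x_i$ lies in $J^s$ if and only if $W$ contains $s$ disjoint edges. Hence $i\mapsto(i,1)$ and $(i,t)\mapsto i$ define simplicial maps
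\[
K^{\bb}(J^s)\longrightarrow\Delta_s(G^{\bb})\longrightarrow K^{\bb}(J^s)
\]
whose composition is the identity. By Theorem \ref{thm:free}, the fundamental group of each component of $K^{\bb}(J^s)$ embeds in a free group. It is therefore free.

(ii) Each $\bb\in\mathcal B$ has the form $\be_W$, and $K^{\bb}(I)=\Delta_s(G[W])$, where $G[W]$ is the induced subgraph on $W$.

(iii) For each minimal generator $\bx^{\bc}$ dividing $\bx^{\bb}$, set $T_{\bc}=\{i:c_i=b_i>0\}$. These sets have at most two elements. A set $F\subseteq\supp\bb$ is a face of $K^{\bb}(I)$ if and only if it is disjoint from some $T_{\bc}$. If some $T_{\bc}$ is empty, then $K^{\bb}(I)$ is a simplex.

Otherwise, keep only the inclusion-minimal sets $T_{\bc}$. Let $J$ be generated by $x_i^2$ for each singleton $\{i\}$ among them and by $x_ix_j$ for each pair $\{i,j\}$ among them. Define $\bb'$, with the same support as $\bb$, by $b_i'=2$ if $\{i\}$ is one of the singletons and $b_i'=1$ otherwise. Then $K^{\bb}(I)=K^{\bb'}(J)$, and the argument for (i) applies.
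\end{proof}

\begin{example}
The edge ideal of the $9$-cycle has no minimal Barile-Macchia resolution \cite{CK24}. Katzman's edge ideals \cite{Ka06} have Betti numbers that depend on the field. By Theorem \ref{thm:main}, these ideals and all their powers have minimal cellular resolutions over each field.
\end{example}

\section{A Comparison with Cover Ideals}\label{sec:cover}

The \emph{cover ideal} $J(G)$ of a graph $G$ on $[n]$ is the Alexander dual of its edge ideal. If $\Gamma$ is the independence complex of $G$, then $J(G)$ is generated by the monomials $\prod_{i\notin\sigma}x_i$ with $\sigma\in\Gamma$. Directly from the definitions,
\begin{equation}\label{eq:link}
K^{\mathbf 1-\be_\sigma}(J(G))=\operatorname{link}_\Gamma(\sigma)\qquad\text{for }\sigma\in\Gamma,
\end{equation}
where $\mathbf 1=(1,\ldots,1)$. Every flag complex is an independence complex, so arbitrary finitely presented groups occur here. The following obstruction is in the spirit of Velasco's examples \cite{Ve08}.

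\begin{proposition}\label{prop:obstruction}
Assume that $\Gamma$ is connected and two-dimensional, with $H_1(\Gamma;\ZZ)=0$, and set $Q=\pi_1(\Gamma)$. If $J(G)$ has a minimal cellular resolution over $\Bbbk$, then $H_2(Q;\Bbbk)=0$.
\end{proposition}

\begin{proof}
Let $X$ support the minimal resolution. Then $X=X_{\le\mathbf 1}$ is $\Bbbk$-acyclic. By \eqref{eq:hochster} and \eqref{eq:link}, all cells of degree $\mathbf 1$ have dimension three.

An Eilenberg-MacLane space $K(Q,1)$, possibly infinite, is obtained from $\Gamma$ by attaching cells of dimension at least three. So, with $f$ as in Lemma \ref{lem:nerve}, the composition
\[
X_{<\mathbf 1}\xrightarrow{\ f\ }\Gamma\subseteq K(Q,1)
\]
is surjective on $H_2(-;\Bbbk)$. Since $\pi_2(K(Q,1))=0$, this composition extends over the three-cells of degree $\mathbf 1$. The surjection thus factors through $H_2(X;\Bbbk)=0$.
\end{proof}

We combine this with a theorem of Collins and Miller \cite{CM99}, in the form recorded in \cite[Theorem 3.1 and Addendum 3.2]{BrW11}.

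\begin{theorem}[Collins-Miller]\label{thm:CM}
There is a recursive sequence of finite presentations of perfect groups $Q_t$, each with more relators than generators, such that the presentation of $Q_t$ is aspherical whenever $Q_t\neq1$, and the set $\{t:Q_t=1\}$ is not recursive.
\end{theorem}

\begin{theorem}\label{thm:undecidable}
Fix a field $\Bbbk$. No algorithm decides, given a graph $G$, whether $J(G)$ has a minimal cellular resolution over $\Bbbk$. This remains true when the input is restricted to graphs for which $J(G)$ has a linear resolution of length at most three over every field. The conditions of Theorem \ref{thm:morse} are undecidable for the same class of ideals.
\end{theorem}

\begin{proof}
Triangulate the presentation complex of $Q_t$. Make it pure of dimension two by coning off each edge with a new vertex. Whenever the link of a vertex $v$ is disconnected, choose $x$ and $y$ in different components of the link, and cone off the path $xvy$ with a new vertex. This merges two components of the link of $v$. It does not increase the number of components of any other vertex link, and the new vertex has a connected link. So the process ends.

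None of these steps changes the homotopy type. Let $\Gamma_t$ be the barycentric subdivision of the result. It is a connected pure two-dimensional flag complex with connected vertex links and fundamental group $Q_t$. In particular, $H_1(\Gamma_t;\ZZ)=0$.

Let $G_t$ be the graph with independence complex $\Gamma_t$. It is computable from $t$. The reduced integral homology of each link in $\Gamma_t$, including $\Gamma_t$ itself, is free and concentrated in the top dimension. By \eqref{eq:hochster} and \eqref{eq:link}, the ideal $J(G_t)$ has a linear resolution of length at most three, and its Betti numbers do not depend on the field.

If $Q_t=1$, then each link is simply connected or has dimension at most one. So all defects vanish, and $J(G_t)$ satisfies the conditions of Theorem \ref{thm:morse}. If $Q_t\neq1$, then its presentation complex is a two-dimensional $K(Q_t,1)$ with more two-cells than one-cells. Hence $H_2(Q_t;\Bbbk)\neq0$, and $J(G_t)$ has no minimal cellular resolution by Proposition \ref{prop:obstruction}. An algorithm for either problem would therefore contradict Theorem \ref{thm:CM}.
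\end{proof}

By Remark \ref{rem:pd2}, the length three in Theorem \ref{thm:undecidable} cannot be lowered for the cellularity problem.

\section{Concluding Remarks and Questions}\label{sec:final}

Whether the Taylor complex on the \emph{minimal} generators has a matching that yields the minimal resolution can be decided by a finite search. So Theorem \ref{thm:undecidable} shows that the redundant generators in Theorem \ref{thm:morse} cannot be omitted in general. It even shows that their number has no computable bound. This argument does not apply to edge ideals.

\begin{question}
Suppose that the Betti numbers of an edge ideal do not depend on the field. Does the Taylor complex on its minimal generators have a homogeneous acyclic matching whose Morse resolution is minimal?
\end{question}

Example \ref{ex:rp2} shows that the groups $\pi(K^{\bb})$ need not be free for ideals generated in degree three. So our method stops at degree two, although the ideal in that example is still cellular.

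\begin{question}
Does every monomial ideal generated in degree three have a minimal cellular resolution?
\end{question}

Finally, the proof of Theorem \ref{thm:free} rests on alternating paths. For symbolic powers, matchings are replaced by vertex covers, and we do not have a substitute for Lemma \ref{lem:pair}.

\begin{question}
Is $\pi(K^{\bb}(I(G)^{(s)}))$ free for every graph $G$ and all $s$ and $\bb$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BC26} M. Barile and T. Chau, \emph{Morse resolutions and applications to lcm powers}, arXiv:2611.22173.

\bibitem{BM20} M. Barile and A. Macchia, \emph{Minimal cellular resolutions of the edge ideals of forests}, Electron. J. Combin. \textbf{27} (2020), P2.41.

\bibitem{BW02} E. Batzies and V. Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. \textbf{543} (2002), 147--168.

\bibitem{BPS98} D. Bayer, I. Peeva and B. Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. \textbf{5} (1998), 31--46.

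\bibitem{BS98} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{Bi14} J. Biermann, \emph{Cellular structure on the minimal resolution of the edge ideal of the complement of the $n$-cycle}, Comm. Algebra \textbf{42} (2014).

\bibitem{Bj03} A. Bj\"orner, \emph{Nerves, fibers and homotopy groups}, J. Combin. Theory Ser. A \textbf{102} (2003), 88--93.

\bibitem{Bo89} A. Bouchet, \emph{Matchings and $\Delta$-matroids}, Discrete Appl. Math. \textbf{24} (1989), 55--62.

\bibitem{BrW11} M. R. Bridson and H. Wilton, \emph{On the difficulty of presenting finitely presentable groups}, Groups Geom. Dyn. \textbf{5} (2011); arXiv:1003.5117.

\bibitem{Ch00} M. K. Chari, \emph{On discrete Morse functions and combinatorial decompositions}, Discrete Math. \textbf{217} (2000), 101--113.

\bibitem{CHM24} T. Chau, T. H. H\`a and A. Maithani, \emph{Monomial ideals with minimal generalized Barile-Macchia resolutions}, arXiv:2412.11843.

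\bibitem{CK24} T. Chau and S. Kara, \emph{Barile-Macchia resolutions}, J. Algebraic Combin. \textbf{59} (2024); arXiv:2211.04640.

\bibitem{CT19} T. B. P. Clark and A. Tchernev, \emph{Minimal free resolutions of monomial ideals and of toric rings are supported on posets}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1510.01962.

\bibitem{CM99} D. J. Collins and C. F. Miller III, \emph{The word problem in groups of cohomological dimension 2}, Groups St Andrews 1997 in Bath I, Cambridge Univ. Press, 1999, 211--218.

\bibitem{CN09} A. Corso and U. Nagel, \emph{Monomial and toric ideals associated to Ferrers graphs}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1371--1395.

\bibitem{DE12} A. Dochtermann and A. Engstr\"om, \emph{Cellular resolutions of cointerval ideals}, Math. Z. \textbf{270} (2012), 145--163.

\bibitem{EN12} A. Engstr\"om and P. Nor\'en, \emph{Cellular resolutions of powers of monomial ideals}, arXiv:1212.2146.

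\bibitem{Ha02} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{Ka06} M. Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{MS05} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{PV11} I. Peeva and M. Velasco, \emph{Frames and degenerations of monomial resolutions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2029--2046.

\bibitem{Se53} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\bibitem{Ve08} M. Velasco, \emph{Minimal free resolutions that are not supported by a CW-complex}, J. Algebra \textbf{319} (2008), 102--114.

\bibitem{Wh39} J. H. C. Whitehead, \emph{Simplicial spaces, nuclei and $m$-groups}, Proc. London Math. Soc. \textbf{45} (1939), 243--327.

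\end{thebibliography}
\end{document}
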